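\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sys}[2]{\bigl\langle\, #1 \;;\; #2 \,\bigr\rangle}

\title[The transformation formula for the loop coproduct]{A short proof of the transformation formula for the spectral loop coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenigsberg and Porcelli showed that the failure of a homotopy equivalence of compact manifolds with boundary to preserve the spectral Goresky--Hingston coproduct is a difference of two Chas--Sullivan products with a fixed-point class. We give a short proof. Each loop is conjugated by the track of its base point under a deformation retraction. The coproduct of the conjugate has three terms, and these are the terms of the formula. The proof needs no stability theorem, $h$-cobordism or transversality. We also correct a sign and the direction of a loop in the printed statement.
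\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homology of the free loop space $\LL X$ of a closed oriented manifold $X$ carries two basic operations. The Chas--Sullivan product \cite{CS} joins loops with a common base point. The Goresky--Hingston coproduct \cite{GH} cuts a loop each time it returns to its base point. Cohen and Jones \cite{CJ} lifted the product to Thom spectra. Kenigsberg and Porcelli \cite{KP} constructed, for every compact smooth manifold $X$ with possibly empty boundary, a spectral coproduct
\[
\Delta^X:\frac{\LL X^{-TX}}{\partial\LL X^{-TX}}\wedge S^1\to\Sigma^\infty\frac{\LL X}{X}\wedge\frac{\LL X}{X},
\]
together with left and right spectral products $\mu_l$ and $\mu_r$. Here $\partial \LL X$ consists of the loops based on $\partial X$.

The product is a homotopy invariant \cite{CKS,Crabb,GS}. Naef \cite{Naef} discovered that the coproduct is not, and proposed a formula for the error. For a homotopy equivalence $f:N\to Z$, the spectral problem is to compute the difference between the two routes around the square
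\[
\begin{tikzcd}
\frac{\LL N^{-TN}}{\partial\LL N^{-TN}}\wedge S^1 \arrow[r,"\Delta^N"]\arrow[d,"f_!\wedge\id"'] & \Sigma^\infty\frac{\LL N}{N}\wedge\frac{\LL N}{N}\arrow[d,"f\wedge f"]\\
\frac{\LL Z^{-TZ}}{\partial\LL Z^{-TZ}}\wedge S^1 \arrow[r,"\Delta^Z"] & \Sigma^\infty\frac{\LL Z}{Z}\wedge\frac{\LL Z}{Z}.
\end{tikzcd}
\]

Let $P\subset\R^L$ be a tubular neighbourhood of $Z$, and embed $N$ in its interior by a map homotopic to $f$. The Thom spectra of $N$ and $Z$ receive equivalences $c_N$ and $c_Z$ from $\Sigma^{-L}\LL P/\partial\LL P$, and $f_!=c_Zc_N^{-1}$. Now deform $P$ onto a tubular neighbourhood of $N$. A point which returns to its starting position during the deformation traces out a loop $\omega$. These loops define a class $[T]\in\pi_1^{st}(\LL Z/Z)$, which goes back to Geoghegan and Nicas \cite{GN}. They also define operations $\Xi_r$ and $\Xi_l$, which send a loop $\gamma$ based at such a point to $(\omega,\bar\omega\star\gamma)$ and $(\gamma\star\omega,\bar\omega)$ respectively. Precise definitions are in Section \ref{sec:traces}.

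Our first statement computes the defect in these terms.

\begin{theorem}\label{thm:defect}
$\Delta^Z\circ(c_Z\wedge\id)-(f\wedge f)\circ\Delta^N\circ(c_N\wedge\id)\simeq\Xi_r-\Xi_l$.
\end{theorem}

The second recognises the two error terms as products in $Z\times Z$. Let $[T_{diag}]$ be the image of $[T]$ under $\omega\mapsto(\omega,\bar\omega)$, and let $[Z]$ be the fundamental class.

\begin{theorem}\label{thm:product}
There are homotopies
\[
\Xi_l\simeq\mu_l(\cdot\times[Z],[T_{diag}])\circ(c_Z\wedge\id),\qquad
\Xi_r\simeq\mu_r([T_{diag}],[Z]\times\cdot)\circ(c_Z\wedge\id).
\]
\end{theorem}

Together they give the transformation formula.

\begin{theorem}\label{thm:main}
Let $f:N\to Z$ be a homotopy equivalence between compact smooth manifolds with boundary, of arbitrary dimensions. Then, as maps of spectra,
\begin{multline*}
\Delta^Z\circ(f_!\wedge\id)-(f\wedge f)\circ\Delta^N\\
\simeq\Bigl(\mu_r([T_{diag}],[Z]\times\cdot)-\mu_l(\cdot\times[Z],[T_{diag}])\Bigr)\circ(f_!\wedge\id).
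\end{multline*}
\end{theorem}

\begin{remark}\label{rem:printed}
This is \cite[Theorem 4]{KP}, in the same generality and with the same $\Delta$, $\mu_l$, $\mu_r$, $f_!$ and $[T]$, but with two corrections. The right-hand side is printed there, with $f_!$ understood, as
\[
\mu_l(\cdot\times[Z],[T_{diag}])-\mu_r([\overline T_{diag}],[Z]\times\cdot),
\]
where $[\overline T_{diag}]$ is formed using $\omega\mapsto(\bar\omega,\omega)$. The overall sign only depends on how $T$ is oriented. The bar must be removed, since with it the formula can fail on the fundamental class. Both corrections agree with the explicit formulas in the body of \cite{KP}; see Section \ref{sec:signs}.
\end{remark}

\subsection{Earlier work}
Naef and Safronov \cite{NS} proved Naef's formula for closed manifolds using parametrised spectra, with the Dennis trace of the Whitehead torsion as the obstruction. Wahl \cite{Wahl} proved a homological version with a third obstruction class. We do not compare these classes, and we do not revisit the comparison of the spectral operations with the homological ones.

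The closest proof is that of \cite{KP}. From it we take the embedding of $N$ in $P$, the class $[T]$, the operations $\Xi_r,\Xi_l$, and the division into Theorems \ref{thm:defect} and \ref{thm:product}. Our conjugating homotopy plays the part of the two-parameter family in \cite[\S9.1]{KP}. No result of \cite{KP} is used in the proofs, which are shorter for three reasons.
\begin{itemize}
\item We pull both coproducts back to $\LL P$ and compare them there directly, by cutting a conjugated loop into thirds. This is in the spirit of Sullivan's Leibniz rule for the coproduct \cite{Sullivan}. The coproducts of the tubular neighbourhoods never appear, so the stability theorems of \cite[\S5]{KP} are not needed.
\item One application of duality shows that $c_N$ is an equivalence. It replaces the construction of an $h$-cobordism and of an explicit homotopy inverse.
\item We specify a stable map by an equation and a label defined only on its solutions. This is the method of Dold's fixed point transfer \cite{Dold}; compare also \cite{CrabbIndex}. It removes the connecting paths, constants and transversality arguments of \cite[\S\S3, 8, 9]{KP}, and reduces Theorem \ref{thm:product} to eliminating two variables.
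\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec:prelim} explains how equations give stable maps. Section \ref{sec:ops} defines the coproduct and products, and Section \ref{sec:traces} the objects attached to $f$. The three theorems are proved in Sections \ref{sec:defect} and \ref{sec:main}. Appendix \ref{sec:compare} checks that our definitions give the maps of \cite{KP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops}
Put $I=[0,1]$. Paths are continuous maps on $I$, with the uniform topology. We write $\alpha\star\beta$ for concatenation, $\bar\alpha$ for reversal, and
\[
\alpha_{[a,b]}(t)=\alpha((1-t)a+tb),
\]
allowing $b<a$. We ignore reparametrisations, including pauses: linear interpolation of the parameter is a homotopy which keeps constant loops constant. The track $s\mapsto h_s(x)$ of a point under a homotopy $h$ is written $h^x$. The loops in $X$ based in a subset $Q$ form $\LL X|_Q$.

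Quotients and smash products are compactly generated, and $A/\emptyset=A_+$. We regard $S^d$ as $\R^d\cup\{\infty\}$, except that the last smash factor $S^1$ in the source of an operation is $I/\partial I$. We often omit $\Sigma^\infty$ and identity maps from the notation, and write $=$ for equality of stable homotopy classes.

\subsection{Collapse maps}
Let $A$ be metrisable and $A_0\subset A$ closed. Let $Y$ and a closed subspace $Y_0$ be absolute neighbourhood retracts. We need the pairs
\[
(\LL X,\emptyset),\qquad(\LL X,X),\qquad(\LL X\times\LL X,\ X\times\LL X\cup\LL X\times X)
\]
for compact manifolds $X$; these are of this type \cite{Hu}. A map from a closed subset of a metrisable space to such a retract extends to a neighbourhood \cite{Hu}. Applying this to $Y_0$ and then to $Y$ gives:
\begin{equation}\label{eq:ext}
\text{for closed $C\subset A$, a map $(C,C\cap A_0)\to(Y,Y_0)$ extends near $C$ as a map of pairs.}
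\end{equation}

\begin{definition}
A \emph{system} on $(A,A_0)$ consists of an \emph{equation} and a \emph{label}. The equation is a map $z:U\to\R^d$ on an open set $U\subset A$, whose set of \emph{solutions} $S=z^{-1}(0)$ is closed in $A$. The label is a map $\ell:(S,S\cap A_0)\to(Y,Y_0)$. Values in $Y_0$ are called \emph{trivial}. A \emph{homotopy} of systems is a system on $(A\times I,A_0\times I)$.

A \emph{collapse} of the system is a based map
\[
A/A_0\to S^d\wedge Y/Y_0
\]
equal to $\hat z\wedge\hat\ell$ on a closed set $C\supset S$ and to the base point elsewhere. Here $\hat\ell:C\to Y$ extends $\ell$, and $\hat z:A\to S^d$ has zero set $S$, agrees with $z$ near $S$, and is $\infty$ off $C$.
\end{definition}

\begin{lemma}\label{lem:collapse}
Every system has a collapse, and collapses of homotopic systems are homotopic. In particular a system determines a homotopy class $\langle z;\ell\rangle$.
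\end{lemma}

\begin{proof}
By \eqref{eq:ext}, $\ell$ extends to a map of pairs $\hat\ell$ on a closed neighbourhood $C\subset U$ of $S$. Choose $\rho:A\to I$ equal to $1$ near $S$ and to $0$ off $C$. Since $z$ and $\rho$ have no common zero, the map $z/\rho$, set equal to $\infty$ where $\rho=0$, is continuous. So $(z/\rho)\wedge\hat\ell$ is a collapse.

Next let $\hat z\wedge\hat\ell$ be any collapse, and let $C'$ be a closed neighbourhood of $S$ on which $\hat z=z$. As $\hat z$ is finite on $C'$, we have $\hat\ell(C'\cap A_0)\subset Y_0$. If $\rho$ is $1$ near $S$ and $0$ off $C'$, then replacing $\hat z$ by $\hat z/(1-\tau+\tau\rho)$, for $\tau\in I$, gives a homotopy to $(z/\rho)\wedge\hat\ell$.

Finally take a homotopy of systems, with solutions $S\subset A\times I$. Take collapses of its two ends, with labels $\hat\ell_i$ and neighbourhoods $C_i'$ as above. Use \eqref{eq:ext} to extend $\ell\cup\hat\ell_0\cup\hat\ell_1$ from $S\cup(C_0'\times0)\cup(C_1'\times1)$. Run the first paragraph with this extension, choosing $C$ to meet $A\times i$ inside $C_i'$. The result is a homotopy whose ends are, by the second paragraph, homotopic to the given collapses.
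\end{proof}

We list blocks of equations before the semicolon and components of the label after it.

\begin{lemma}\label{lem:rules}
The classes $\langle z;\ell\rangle$ obey the following rules.
\begin{enumerate}[\upshape(i)]
\item \emph{Substitution.} If $w=w'$ on the zero set of $z$, then $\langle z,w;\ell\rangle=\langle z,w';\ell\rangle$.
\item \emph{Composition.} Let $(z';\ell')$ be a system on $(A',A_0')\times(Y,Y_0)$, with $z'$ defined everywhere. Then
\[
\langle z';\ell'\rangle\circ(\id\wedge\langle z;\ell\rangle)=\sys{z(a),\,w(a',a)}{\ell'(a',\ell(a))}
\]
for any $w$ defined near $A'\times S$ and equal to $z'(a',\ell(a))$ on $A'\times S$. Composing with a map of pairs, on either side, amounts to inserting it in the system.
\item \emph{Elimination.} For a map $e:A\to\R^m$ and a new variable $u\in S^m$, we have $\langle u-e,z;\ell\rangle=\id_{S^m}\wedge\langle z;\ell\rangle$.
\item \emph{Excision.} An open and closed subset of $S$ with trivial labels may be discarded. If $A'$ is a closed neighbourhood of $S$, the class is obtained from that of the restriction to $A'$ by sending the frontier and complement of $A'$ to the base point.
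\item \emph{Additivity.} Suppose $(A,A_0)=(A',A_0')\times(I,\partial I)$, and all solutions in $A'\times\{t_0\}$ have trivial labels. Then the class is the sum of the classes of the restrictions to $A'\times[0,t_0]$ and $A'\times[t_0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interpolate linearly between $w$ and $w'$; the solutions do not move. For (ii), the composite of two collapses is by definition a collapse with equations $z(a)$ and $z'(a',\hat\ell(a))$; now apply (i). For (iii), use the homotopy $u-\tau e$. For (iv), take $C$ small, and take $\hat\ell$ with values in $Y_0$ near the discarded subset. For (v), choose a collapse relative to $A_0\cup(A'\times\{t_0\})$; it is a concatenation of collapses of the two restrictions.
\end{proof}

\section{Spectral coproduct and products}\label{sec:ops}

\subsection{Choices}\label{sec:choices}
Let $X$ be a compact smooth manifold with boundary, embedded in $\R^L$. Stabilising the embedding only suspends the maps below, so we take $L$ even. Then permuting blocks of $L$ coordinates, or negating a block, introduces no sign.

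Let $p:P\to X$ be a normal disc bundle, embedded in $\R^L$ as a tubular neighbourhood. Its boundary $\partial P$ consists of the sphere bundle and the discs over $\partial X$; its interior is $P^\circ$. Choose a collar $\partial X\times I\subset X$. Define $\kappa_\tau:X\to X$ by $(y,b)\mapsto(y,\max(b,\tau))$ on the collar and by the identity elsewhere. Put
\[
\kappa=\kappa_1,\qquad K=\kappa(X)\subset P^\circ,\qquad r=\kappa p:P\to K.
\]
Let $k$ be the strong deformation retraction of $P$ onto $K$ which first shrinks the discs linearly and then applies the $\kappa_\tau$. It satisfies
\begin{equation}\label{eq:k}
k_1=r,\qquad rk_\tau=r,\qquad k_\tau(P^\circ)\subset P^\circ,\qquad k_\tau(x)=x\ \Rightarrow\ k^x_{[0,\tau]}\text{ is constant}.
\end{equation}

Let $E_X=\{(v,\gamma)\in P\times\LL X: p(v)=\gamma(0)\}$, and let $\partial E_X$ be the subspace where $v\in\partial P$. By definition
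\[
\LL X^{-TX}/\partial\LL X^{-TX}=\Sigma^{-L}\Sigma^\infty(E_X/\partial E_X).
\]
The fundamental class $[X]$ is represented by the map $S^L\to P/\partial P\to E_X/\partial E_X$ which pairs $u\in P$ with the constant loop at $p(u)$.

\subsection{Coproduct}
\begin{definition}
The coproduct is the $L$-fold desuspension of
\begin{equation}\label{eq:cop}
\Delta^X=\sys{v-\kappa\gamma(t)}{\kappa\gamma_{[0,t]},\ \kappa\gamma_{[t,1]}}:\ \frac{E_X}{\partial E_X}\wedge S^1\to S^L\wedge\frac{\LL X}X\wedge\frac{\LL X}X .
\end{equation}
\end{definition}

At a solution $v\in K$, so $v\notin\partial P$ and $\kappa\gamma(0)=r(v)=v=\kappa\gamma(t)$. Thus both components of the label are loops. One of them is constant when $t\in\partial I$, so this is a system.

\subsection{Products}
\begin{definition}
For $(v,\gamma)\in E_X$ and $\delta\in\LL X$, the products, with values in $S^L\wedge\LL X_+$, are
\begin{equation}\label{eq:prod}
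\mu_l=\sys{v-\kappa\delta(0)}{\kappa\gamma\star\kappa\delta},\qquad
\mu_r=\sys{v-\kappa\delta(0)}{\kappa\delta\star\kappa\gamma}.
\end{equation}
\end{definition}

On $X\times X$ we use $p\times p$ and $\kappa\times\kappa$. Insert the constant loop at $p(u)$, for $u\in P$, in one factor of $E_X\times E_X$, and project the output to $\LL X/X\wedge\LL X/X$. For $\delta=(\delta_1,\delta_2)\in\LL(X\times X)$ this gives
\begin{equation}\label{eq:m}
\begin{aligned}
m_l&=\sys{v-\kappa\delta_1(0),\ u-\kappa\delta_2(0)}{\kappa\gamma\star\kappa\delta_1,\ \kappa\delta_2},\\
m_r&=\sys{u-\kappa\delta_1(0),\ v-\kappa\delta_2(0)}{\kappa\delta_1,\ \kappa\delta_2\star\kappa\gamma}.
\end{aligned}
\end{equation}
The labels are trivial when $\delta$ is constant, so we regard $\delta$ as a point of $\LL(X\times X)/(X\times X)$. Given a class $\beta$ in $\pi_1^{st}$ of this quotient, the maps $\mu_l(\cdot\times[X],\beta)$ and $\mu_r(\beta,[X]\times\cdot)$ are obtained from $m_l$ and $m_r$ by precomposing with $\beta$ in the variable $\delta$ and with $S^L\to P/\partial P$ in the variable $u$. They have the same source and target as $\Delta^X$.

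\section{Traces}\label{sec:traces}

\subsection{Choices}\label{sec:tracechoices}
Fix a homotopy equivalence $f:N\to Z$. From now on $P,p,\kappa,K,r,k$ refer to $Z$. Taking $L$ large, embed $N$ in $P^\circ$ by a map homotopic to $f$, so that $r|_N\simeq f$. Let $p':M\to N$ be a tubular neighbourhood with $M\subset P^\circ$, and let $\kappa',K',k'$ be the remaining data for $N$. Put $W=P\setminus M^\circ$.

The inclusion $M\subset P$ is a cofibration and a homotopy equivalence, so there is a strong deformation retraction $F$ of $P$ onto $M$. Let $H$ be $F$ followed by $k'$:
\[
H_s=F_{2s}\quad(s\le\tfrac12),\qquad H_s=k'_{2s-1}F_1\quad(s\ge\tfrac12).
\]
This is a strong deformation retraction of $P$ onto $K'$, and $H_1=\kappa'p'F_1$.

We also need to push $P$ off its boundary. Take a vector field on $Z$ which is supported in the collar, runs along the collar lines, and points inwards at $\partial Z$. Lift it to $P$ using a metric connection, add the inward radial field of the discs, and multiply by a cut-off function which is $1$ near $\partial P$ and $0$ near $M$. The resulting flow $g_\tau$ preserves $r$, and $g=g_1$ satisfies
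\begin{equation}\label{eq:g}
g(P)\subset P^\circ,\qquad rg=r,\qquad g|_M=\id.
\end{equation}
The theorems will be proved for every choice of these data.

\subsection{The map $f_!$}
Define $c_Z:\LL P/\partial\LL P\to E_Z/\partial E_Z$ and $c_N:\LL P/\partial\LL P\to E_N/\partial E_N$ by
\[
c_Z(\gamma)=(\gamma(0),p\gamma),\qquad
c_N(\gamma)=\begin{cases}(\gamma(0),p'F_1\gamma)&\text{if }\gamma(0)\in M,\\ *&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:c}
The maps $c_Z$ and $c_N$ are stable equivalences. We set $f_!=c_Zc_N^{-1}$.
\end{lemma}

\begin{proof}
It suffices to show that they are homology isomorphisms. The map $c_N$ factors as
\[
\frac{\LL P}{\LL P|_{\partial P}}\longrightarrow\frac{\LL P}{\LL P|_W}=\frac{\LL P|_M}{\LL P|_{\partial M}}\longrightarrow\frac{E_N}{\partial E_N}.
\]
The second arrow comes from a map of fibrations over $M$ which is an equivalence on fibres, so it is a homology isomorphism. The same reasoning over $P$ deals with $c_Z$.

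For the first arrow we need $H_*(\LL P|_W,\LL P|_{\partial P})=0$. The compact manifold $W$ is orientable and has boundary $\partial P\sqcup\partial M$. For any local system $\mathcal A$ on $P$, Poincar\'e--Lefschetz duality and excision give
\[
H_i(W,\partial P;\mathcal A)\cong H^{L-i}(W,\partial M;\mathcal A)\cong H^{L-i}(P,M;\mathcal A)=0.
\]
Taking for $\mathcal A$ the homology of the fibres of $\LL P\to P$, we see that the $E^2$-page of the Serre spectral sequence of the pair vanishes.
\end{proof}

\subsection{The class $[T]$}
\begin{definition}\label{def:T}
The class $[T]\in\pi_1^{st}(\LL Z/Z)$ is the composite of $S^L\wedge S^1\to P/\partial P\wedge S^1$ with
\[
\sys{x-gF_s(x)}{rF^x_{[0,s]}}:\ \frac P{\partial P}\wedge S^1\to S^L\wedge\frac{\LL Z}Z .
\]
\end{definition}

By \eqref{eq:g}, a solution has $x\in P^\circ$ and $r(x)=rF_s(x)$, so its label is a loop. The loop is constant if $s=0$. It is also constant if $s=1$, since then $x=F_1(x)\in M$.

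\begin{lemma}\label{lem:TH}
Replacing $F$ by $H$ in Definition \ref{def:T} does not change $[T]$.
\end{lemma}

\begin{proof}
If $x=gH_s(x)$ with $s\ge\frac12$, then $x=H_s(x)\in M$. So $F^x$ is constant and $k'_{2s-1}(x)=x$. By \eqref{eq:k} the label is constant. By additivity and excision, only the half $s\le\frac12$ contributes.
\end{proof}

\subsection{The operations $\Xi_r$ and $\Xi_l$}
For $\gamma\in\LL P$, let $\eta=H^{\gamma(0)}$ be the track of its base point.

\begin{definition}
The maps $\Xi_r,\Xi_l:\LL P/\partial\LL P\wedge S^1\to S^L\wedge\LL Z/Z\wedge\LL Z/Z$ are
\begin{align*}
\Xi_r&=\sys{\gamma(0)-g\eta(s)}{r\eta_{[0,s]},\ r(\eta_{[s,0]}\star\gamma)},\\
\Xi_l&=\sys{\gamma(0)-g\eta(s)}{r(\gamma\star\eta_{[0,s]}),\ r\eta_{[s,0]}}.
\end{align*}
\end{definition}

As for $[T]$, a solution has $\gamma(0)\in P^\circ$, and $r\eta_{[0,s]}$ is a loop which is constant for $s\in\partial I$. So these are systems.

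\section{Coproduct defect}\label{sec:defect}

\subsection{Cutting a conjugated loop}
\begin{proof}[Proof of Theorem \ref{thm:defect}]
By \eqref{eq:cop},
\[
\Delta^Zc_Z=\sys{\gamma(0)-r\gamma(t)}{r\gamma_{[0,t]},\ r\gamma_{[t,1]}}.
\]
In the equation replace $r=k_1g$ by $k_\tau g$, keeping the label. By \eqref{eq:k} and \eqref{eq:g}, every solution has $\gamma(0)\in P^\circ$ and $r\gamma(0)=r\gamma(t)$, so this is a homotopy of systems. At $\tau=0$ we obtain
\begin{equation}\label{eq:D}
\Delta^Zc_Z=\sys{\gamma(0)-g\gamma(t)}{r\gamma_{[0,t]},\ r\gamma_{[t,1]}}.
\end{equation}

The loops $\eta_{[0,\tau]}\star H_\tau\gamma\star\eta_{[\tau,0]}$ all have base point $\gamma(0)$. Hence the self-map
\[
\gamma\mapsto\eta\star H_1\gamma\star\bar\eta
\]
of the pair $(\LL P,\partial\LL P)$ is homotopic to the identity, and we may insert it in \eqref{eq:D}. Let the three pieces occupy the three thirds of $I$.

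On the closed middle third the loop lies in $K'\subset M$, where $g$ is the identity. So a solution there has $\gamma(0)\in K'$, and its track $\eta$ is constant. In particular the label is trivial at $t=\frac13$ and at $t=\frac23$. By additivity, $\Delta^Zc_Z$ is the sum of the classes of the three thirds.

\emph{The middle third.} As $\eta$ is constant at every solution, the class is
\[
\sys{\gamma(0)-H_1\gamma(t)}{rH_1\gamma_{[0,t]},\ rH_1\gamma_{[t,1]}}.
\]
Here $H_1=\kappa'p'F_1$, and all solutions have $\gamma(0)\in M^\circ$. By excision and \eqref{eq:cop} this is $(r\wedge r)\Delta^Nc_N$, which equals $(f\wedge f)\Delta^Nc_N$.

\emph{The first third.} Use the parameter $s$ of $\eta$ as coordinate. The class is the case $\tau=1$ of
\[
\sys{\gamma(0)-g\eta(s)}{r\eta_{[0,s]},\ r(\eta_{[s,\tau]}\star H_\tau\gamma\star\eta_{[\tau,0]})}.
\]
This is a homotopy of systems, because the first component of the label is constant for $s\in\partial I$. The case $\tau=0$ is $\Xi_r$.

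\emph{The last third.} Here the parameter $s$ of $\eta$ runs from $1$ to $0$. So the class is the negative of the case $\tau=1$ of
\[
\sys{\gamma(0)-g\eta(s)}{r(\eta_{[0,\tau]}\star H_\tau\gamma\star\eta_{[\tau,s]}),\ r\eta_{[s,0]}}.
\]
Now the second component is constant for $s\in\partial I$. The case $\tau=0$ is $\Xi_l$.

Adding up gives $\Delta^Zc_Z=\Xi_r+(f\wedge f)\Delta^Nc_N-\Xi_l$.
\end{proof}

\subsection{The error terms as products}
\begin{proof}[Proof of Theorem \ref{thm:product}]
By Lemma \ref{lem:TH}, $[T_{diag}]$ is given by $\langle y-gH_s(y);\omega,\bar\omega\rangle$, where $\omega=rH^y_{[0,s]}$ is a loop in $K$ based at $r(y)$. By \eqref{eq:m} and the composition rule, $\mu_l(\cdot\times[Z],[T_{diag}])\circ c_Z$ is the case $\tau=1$ of
\begin{equation}\label{eq:three}
\sys{y-gH_s(y),\ \ \gamma(0)-k_\tau(y),\ \ u-k_\tau(y)}{r\gamma\star\omega,\ \bar\omega}.
\end{equation}
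The variables are $\gamma\in\LL P$, $s\in I$ and $u,y\in P$, and the class is precomposed with $S^L\to P/\partial P$ in $u$ and in $y$.

At a solution $y\in P^\circ$. So $\gamma(0)=u=k_\tau(y)\in P^\circ$ and $r\gamma(0)=r(y)$, by \eqref{eq:k}. The label is therefore defined, and it is trivial for $s\in\partial I$. Thus \eqref{eq:three} is a homotopy of systems, and we may set $\tau=0$.

The second equation now says that $y=\gamma(0)$. Substitute this in the other two. On solutions $\omega=r\eta_{[0,s]}$, so we obtain
\[
\sys{\gamma(0)-g\eta(s),\ \ \gamma(0)-y,\ \ u-\gamma(0)}{r(\gamma\star\eta_{[0,s]}),\ r\eta_{[s,0]}}.
\]
By excision we may let $u$ and $y$ range over $S^L$. Eliminating them leaves the $2L$-fold suspension of $\Xi_l$, with no sign because $L$ is even.

For $\mu_r([T_{diag}],[Z]\times\cdot)\circ c_Z$, the last two equations of \eqref{eq:three} are interchanged and the label is $(\omega,\bar\omega\star r\gamma)$. The same steps lead to the label $(r\eta_{[0,s]},r(\eta_{[s,0]}\star\gamma))$, which is that of $\Xi_r$.
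\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Theorems \ref{thm:defect} and \ref{thm:product} give
\[
\Delta^Zc_Z-(f\wedge f)\Delta^Nc_N=\Bigl(\mu_r([T_{diag}],[Z]\times\cdot)-\mu_l(\cdot\times[Z],[T_{diag}])\Bigr)c_Z .
\]
Precompose with $c_N^{-1}$, which exists by Lemma \ref{lem:c}, and use $c_Zc_N^{-1}=f_!$. \qed

\appendix
\section{Comparison of conventions}\label{sec:compare}

We check that Theorem \ref{thm:main} concerns the maps defined in \cite{KP}. That paper uses constant-speed loops of class $H^1$. Their inclusion into continuous loops is a homotopy equivalence \cite{HW}, and it respects cutting and concatenation up to reparametrisation.

\subsection{The operations}
Each formula in \cite[\S\S3.4, 4, 8.2]{KP} has the form $(\lambda z,\hat\ell)$ where $\lVert z\rVert\le\varepsilon$, and gives the base point elsewhere, with $\lambda$ large. It is thus a collapse, and by Lemma \ref{lem:collapse} its class is $\langle z;\hat\ell|_S\rangle$. The short connecting paths $\theta$ in $\hat\ell$ are constant on $S$. So the coproduct and left product of \cite{KP} are
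\[
\sys{v-\phi_1\gamma(t)}{B(\gamma_{[0,t]}\star\sigma),\ B(\bar\sigma\star\gamma_{[t,1]})},\qquad
\sys{v-\phi_1\delta(0)}{\gamma\star\bar\sigma\star\delta\star\sigma}.
\]
Here $\phi$ is the flow of a small inward-pointing vector field on $X$, and $\sigma$ is the track under $\phi$ of $\gamma(t)$, respectively $\delta(0)$. The map $B$ makes short loops constant and is homotopic to the identity relative to the constant loops.

Deforming the field through small inward-pointing fields is a homotopy of systems. So we may assume that it is supported in the collar and runs along the collar lines. Then $\phi$ has no nonconstant closed tracks, and $B$ may be deformed to the identity. Next compose the labels with $\kappa_\tau$; at $\tau=1$ the paths $\sigma$ become constant. Finally replace $\phi_1$ by $\kappa_\tau\phi_1$ in the equations. Since $\kappa\phi_1=\kappa$, we arrive at \eqref{eq:cop} and \eqref{eq:prod}. The same steps apply to $\mu_r$, and to $X\times X$ with the product flow.

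In \cite[\S9.2]{KP}, a class in $\LL(X\times X)/(X\times X)$ is lifted along a stable section of the quotient map before it is multiplied. The maps \eqref{eq:m} factor through the quotient, so the result is the map we defined.

\subsection{The map $f_!$}
In \cite[\S10]{KP}, $f_!$ is determined by $\overline F_1\alpha^Zf_!=\alpha^N$. The map $\alpha$ sends $(v,\gamma)$ to the conjugate of $\gamma$ by the radial path from $v$ to $\gamma(0)$. The map $\overline F_1$ sends $\gamma$ to $F_1\gamma$ if $\gamma(0)\in M$, and to the base point otherwise.

Put $c'(\gamma)=(\gamma(0),p'\gamma)$ for $\gamma\in\LL M$. Then $c_N=c'\overline F_1$, while $c'\alpha^N$ and $c_Z\alpha^Z$ are the identity up to reparametrisation. Hence $c_N\alpha^Zf_!=\id$, and so $f_!=c_Z\alpha^Zf_!=c_Zc_N^{-1}$.

\subsection{The class $[T]$}
Two descriptions of the fixed-point class appear in \cite[\S8]{KP}, both for an $F$ which preserves $W$. We compare each with Definition \ref{def:T}, after mapping loops to $Z$ by $r\simeq p$.

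The first is the trace
\[
Tr=\sys{x-\psi_1F_s(x)}{B(F^x_{[0,s]}\star\sigma)},\qquad(x,s)\in W\times I.
\]
Here $\psi$ is the flow of a small vector field pointing into $P$ along $\partial P$ and into $M$ along $\partial M$, and $\sigma$ is the track of $F_s(x)$ under $\psi$. As above, we may take the field to be the sum of the one generating $g$, scaled to be small, and a collar field near $\partial M$ with disjoint support. We may then omit $B$. Let $\chi$ be the flow of the second field, and consider
\[
\sys{x-g\chi_\tau F_s(x)}{r\bigl(F^x_{[0,s]}\star\chi^{F_s(x)}_{[0,\tau]}\bigr)},\qquad(x,s)\in P\times I.
\]
Solutions with $s=0$ or $x\in M$ have constant labels, because $\chi$ has no nonconstant closed tracks. Solutions with $s=1$ have $x\in M$. So this is a homotopy of systems, and at $\tau=0$ it gives $[T]$. At $\tau=1$ there are no solutions with $x\in\partial M$. Excising those with $x\in M$ leaves $r_*Tr$.

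The second description applies when $F$ is in general position. Then the zeros of $(x-F_s(x))/s$ outside $M\times I$ are cut out transversally, and they form a compact $1$-manifold $T\subset W^\circ\times[0,1)$. It is framed by the derivative of the equation and labelled by the loops $F^x_{[0,s]}$.

In Definition \ref{def:T} replace $g$ by $g_\tau$ and let $\tau$ decrease to $0$. The only solutions which reach $\partial P$ have $s=0$, so this is a homotopy of systems. Its end is joined to the system with equation $(x-F_s(x))/s$ by the homotopy
\[
\bigl((1-\tau)s+\tau\bigr)\,\frac{x-F_s(x)}{s}.
\]
Now excise $M\times I$. What remains is a transverse system with solution set $T$, and its collapse is the Pontrjagin--Thom map of this framed manifold.

\subsection{The two corrections}\label{sec:signs}
This subsection explains Remark \ref{rem:printed} and is not used elsewhere.

In \cite[\S9.1]{KP}, the side $t=0$ of the two-parameter family carries the input loop in its second output. By the definitions in \cite[\S8.3]{KP} that side is therefore $\Xi_r$, although it is named $\Xi_l$. With the names exchanged, the boundary of the family gives our sign. Reversing the direction of $s$ in the definition of $[T]$ gives the printed one.

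The formula for $\Xi_r$ in \cite[\S8.3]{KP} has output $(\omega,\bar\omega\star\gamma)$, like ours. This is a product with $[T_{diag}]$, not with $[\overline T_{diag}]$. To see that the difference matters, evaluate on $[N]$. We have $f_![N]=[Z]$, since both classes come from the constant loops in $P$. The coproduct vanishes on constant loops. By elimination, both products of a class $\beta$ with $[Z]\times[Z]$ equal the image of $\beta$ in $\LL Z/Z\wedge\LL Z/Z$. The printed formula would thus force $[T_{diag}]$ and $[\overline T_{diag}]$ to have the same image there.

Let $N$ be a five-dimensional lens space with fundamental group $\langle t\rangle\cong\mathbb Z/5$. Let $f$ be its inclusion in an $h$-cobordism $Z$ whose torsion is the unit $w=t+t^{-1}-1$. As $\pi_2N=0$, the Hurewicz image of $[T]$ is the Dennis trace of $w$ up to sign, by \cite[Theorem 7.2]{GN} as applied in \cite[\S8]{KP}. Since $w^{-1}=t^2+t^3-1$, this trace is
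\[
w^{-1}\,dw=(-2t-t^2+t^3+2t^4)\,\frac{dt}t .
\]
The coefficient of $t^i$ is the class in $H_1(Z)=\mathbb Z/5$ traced by the base points of the loops in the component $t^i$. In the component $(t,t^{-1})$ of $\LL Z\times\LL Z$, the classes $[T_{diag}]$ and $[\overline T_{diag}]$ therefore give $-2$ and $2$, up to a common sign. So their images differ.

\end{document}
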